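\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Tr}{Tr}

\title[The sandpile identity on an ellipse]{A short proof of pattern convergence for the sandpile identity on an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melchionna proved that on certain ellipses in the square lattice, the sandpile identity agrees with a biperiodic pattern near all but a vanishing fraction of the sites. We give a short proof of this theorem, including its rate, by mapping the sites far from the boundary injectively into the sites where the pattern appears. The resulting bound is non-asymptotic and slightly stronger than the original.
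\end{abstract}

\maketitle

\section{Introduction}

In the abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW}, each site of a finite set $E\subset\Z^2$ holds some grains of sand. A site with at least four grains topples by passing one grain to each neighbor, and grains passed out of $E$ disappear. If we keep adding grains at random and stabilizing, only certain configurations occur infinitely often. These \emph{recurrent} configurations form a group under addition followed by stabilization \cite{Dhar}. Its identity element $e$ depends strongly on the shape of $E$.

Levine, Pegden and Smart \cite{LPS} found a family $\Gamma^+$ of symmetric matrices, indexed by the circles of an Apollonian packing, and attached a biperiodic sandpile $p_A$ to each $A\in\Gamma^+$. Confirming a conjecture of Levine, Melchionna \cite{Mel} showed that for positive definite $A\in\Gamma^+$, the identity of the ellipse
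\[
\{x\in\Z^2:\tfrac12x^TAx<k\}
\]
is mostly filled by $p_A$. Roughly, a site is \emph{$r$-good} if $e$ agrees with a shift of $p_A$ within distance $r$ of it. Melchionna's bound on the fraction of sites that are not $r$-good is $O(rk^{-1/4})$. We prove the following, which is stated with explicit constants as Theorem~\ref{main}.

\begin{theorem*}
For each positive definite $A\in\Gamma^+$ there is a constant $C_A$ such that the following holds for all $r\ge C_A$ and $k>0$. Among the sites of the ellipse at distance at least $r$ from its boundary, the fraction that are not $r$-good is at most $C_A\sqrt r\,k^{-1/4}$.
\end{theorem*}

The proof in \cite{Mel} is the only earlier one we know, and it rests on the stability theory of Pegden and Smart \cite{PS}. Write $e=\Delta v$ and $p_A=\Delta o$ for integer-valued functions $v$ and $o$, and touch $v-o$ from below by a paraboloid centered at a site $y$. The contact point is good by \cite[Lemma 14]{PS}, which depends on \cite[Lemmas 11--13]{PS}. Different centers can have the same contact point, so an almost-injectivity statement and a packing argument are also imported from the proof of \cite[Theorem 10]{PS}. Four further lemmas \cite[Lemmas 4.4 and 4.6--4.8]{Mel} handle the geometry of the ellipse and its parallel curves.

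We keep the paraboloids but do not count contact points. Replacing $o$ by one of its translates tilts $v-o$ by a slope $s$, up to a periodic error. This has the same effect as moving the center of the paraboloid from $y$ to $z=y-Ms$, where $1/M$ is its curvature. For a suitable translate, the pigeonhole principle shows that \emph{the new center $z$ is good}. The slope $s$ can then be read off from $v$ near $z$, so $z$ determines $y$. This one argument replaces the contact lemma, the almost-injectivity statement and the packing. It remains only to compare the numbers of sites in two concentric ellipses.

Several ingredients are due to others. The use of paraboloids here comes from \cite{PS}, as does the observation that the patterns force growth at rate $1$ while their translates approximate any slope to within $2/3$. Our Lemmas~\ref{slopes} and \ref{plateau} are forms of \cite[Lemmas 13 and 12]{PS}, and Lemma~\ref{close} is a crude form of \cite[Lemma 4.4]{Mel}. All three are proved below. The relation $y=z+Ms$ is a lattice version of the map used in the Alexandrov--Bakelman--Pucci estimate (see \cite{Savin}). Apart from the basic facts about the sandpile group, we assume only the description of the patterns from \cite{LPS}, which \cite{PS} and \cite{Mel} assume as well.

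Section 2 recalls that description, Section 3 introduces $v$ and the maximum principle, and Section 4 proves the theorem.

\section{Preliminaries}

\subsection{The sandpile on $\Z^2$}

Points of $\Z^2$ are called sites, and $x\sim y$ means that $x$ and $y$ are nearest neighbors. The Laplacian is $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. For $X\subset\Z^2$, let $\partial X$ be the set of sites outside $X$ with a neighbor in $X$, and let $\indeg_X(x)$ be the number of neighbors of $x$ in $X$. We write $\osc$ for maximum minus minimum, $|x|$ for the Euclidean norm, and $B_r(x)$ for the open Euclidean ball.

\begin{definition}\label{rec}
A function $u:\Z^2\to\Z$ is \emph{recurrent} on $X\subset\Z^2$ if $\Delta u\le3$ on $X$ and there is no finite nonempty $Y\subset X$ with $\Delta u<\indeg_Y$ throughout $Y$.
\end{definition}

For finite $X$, this is the usual forbidden subconfiguration criterion for $\Delta u|_X$ to be a recurrent sandpile \cite{Dhar,Jarai}. Recurrence clearly passes to subsets of $X$.

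\subsection{Integer superharmonic matrices}

Consider the Apollonian packing generated by the lines $x_1=2j$ and the unit circles centered at $(2j+1,0)$, for $j\in\Z$. To a circle of the packing with center $(c_1,c_2)$ and radius $R$, associate the matrix
\[
A=I+\frac12\begin{pmatrix}R+c_1&c_2\\c_2&R-c_1\end{pmatrix}.
\]
These matrices form the set $\Gamma^+$. By \cite{LPS}, they are the peaks of the set of quadratic growths attained by integer functions with $\Delta u\le 3$. Each has rational entries and satisfies $2<\Tr A\le3$.

\begin{proposition}[\cite{LPS}]\label{structure}
Let $A\in\Gamma^+$ and $L=\{x\in\Z^2:Ax\in\Z^2\}$. There are a matrix $V\in\Z^{2\times3}$, a function $o:\Z^2\to\Z$ and a set $T\subset\R^2$ with the following properties.
\begin{enumerate}
\item The columns $V_1,V_2,V_3$ of $V$ generate $L$ and sum to zero.
\item The function $o$ is recurrent on $\Z^2$, and $o(x)=\frac12x^TAx+b\cdot x+\rho(x)$ for some $b\in\R^2$ and some $L$-periodic $\rho:\Z^2\to\R$.
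\item The set $T$ is a closed topological disk made of unit squares of the grid, and each square of the grid lies in exactly one of the \emph{tiles} $T+\ell$, $\ell\in L$. Every neighbor of a site of $T$ lies in $T$ or in one of the tiles $T\pm V_i$.
\item We have $\Delta o=3$ at every site on the boundary curve of a tile.
\end{enumerate}
\end{proposition}

See \cite[Theorems 1.2 and 1.3, \S1.2 and \S2]{LPS}, and the summaries in \cite[Proposition 8]{PS} and \cite[Proposition 6]{Mel}. When $R=1$, the tile is a single square and we take $V_1=(1,0)$, $V_2=(0,1)$. The papers \cite{LPS,PS} use the cutoffs $1$ and $2$ in place of $3$; adding $\frac12x_j(x_j+1)$ raises the cutoff by one. In \cite{PS}, recurrence is defined by the maximum principle of Lemma~\ref{max} below. That principle implies Definition~\ref{rec}, as one sees by comparing $u$ with $u-1_Y$.

The pattern of $A$ is $p_A=\Delta o$. A \emph{translate} of $o$ is a function
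\[
\phi(x)=o(x+\alpha)+\beta\cdot x+\gamma,\qquad \alpha,\beta\in\Z^2,\ \gamma\in\Z.
\]
It has the properties above, with tiles $T-\alpha+\ell$.

We will measure most lengths in units of tiles. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\R^2$ in which $V_1,V_2,V_3$ are unit vectors at angles of $120^\circ$, and let $\|\cdot\|$ be its norm. Let $|V|\ge1$ be the Euclidean operator norm of $V$. From now on $\det A>0$, so the eigenvalues of $A$ satisfy $0<\lambda_1\le\lambda_2\le3$. The following crude bounds serve only to make the dependence on $A$ explicit.

\begin{lemma}\label{sizes}
With the diameter measured in $\|\cdot\|$, we have
\[
\frac{|x|}{|V|}\le\|x\|\le2|x|,\qquad \diam T\le2|V|^2,\qquad \osc\rho\le|V|^3,\qquad \lambda_1\ge\frac1{3|V|^2}.
\]
\end{lemma}

\begin{proof}
Let $n=|\det(V_1,V_2)|\le|V|^2$. This is the index of $L$ in $\Z^2$, and also the number of squares in $T$.

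Write $x=Vt$ with $t_1+t_2+t_3=0$. Then $\|x\|^2=\frac32|t|^2$, so $|x|\le|V|\,\|x\|$. By (3), a walk of $m$ steps from a site of $T$ ends in a tile $T+\ell$ with $\|\ell\|\le m$. Letting $m\to\infty$ shows that $\|(1,0)\|$ and $\|(0,1)\|$ are at most $1$. Hence $\|x\|\le2|x|$, and since $T$ is connected, $\diam T\le2n$.

Regard $\rho$ as a function on the multigraph $\Z^2/L$, where $\Delta\rho=\Delta o-\Tr A\le1$. If $x\sim x'$ and $\rho(x)<\rho(x')$, sum $\Delta\rho$ over $\{\rho\le\rho(x)\}$. The edges inside this set cancel and those leaving it contribute positively, so $\rho(x')-\rho(x)\le n$. Every site is within $\|\cdot\|$-distance $1/\sqrt3$ of $L$, hence within $\sqrt{2/3}\,|V|$ lattice steps of $L$. So the multigraph has diameter at most $|V|$, and $\osc\rho\le n|V|$.

Finally, $n\lambda_1\lambda_2=|\det(AV_1,AV_2)|$ is a positive integer, so $\lambda_1\ge1/(3n)$.
\end{proof}

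\section{The Sandpile Boundary Value Problem}

We allow the ellipse to have any center $c\in\R^2$. For $k>0$, put
\[
q(x)=\tfrac12(x-c)^TA(x-c),\qquad \tilde E=\{x\in\R^2:q(x)<k\},\qquad E=\tilde E\cap\Z^2.
\]
Since $\lambda_2\le3$, the triangle inequality gives
\begin{equation}\label{lip}
\bigl|\sqrt{q(x)}-\sqrt{q(y)}\bigr|\le\sqrt{3/2}\,|x-y|.
\end{equation}

The identity $e$ is the recurrent sandpile on $E$ that differs from the empty configuration by topplings and untopplings \cite{Jarai}. Thus $e=\Delta v|_E$ for a function $v:\Z^2\to\Z$ that vanishes outside $E$ and is recurrent on $E$. We call $v$ the \emph{odometer}. The following maximum principle is standard; see \cite[Proposition 5]{Mel} or \cite[Lemma 2.1]{Kaiser}.

\begin{lemma}\label{max}
Let $X\subset\Z^2$ be finite and nonempty, and let $u,u':\Z^2\to\Z$. If $u$ is recurrent on $X$ and $\Delta u'\le3$ on $X$, then the maximum of $u-u'$ over $X\cup\partial X$ is attained on $\partial X$. If both functions are recurrent on $X$, so is the minimum.
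\end{lemma}

\begin{proof}
Suppose the set $Y$ of maximizers lies in $X$. By integrality, $\Delta(u-u')\le-(4-\indeg_Y)$ on $Y$. Then $\Delta u<\indeg_Y$ on $Y$, contradicting recurrence. For the minimum, exchange $u$ and $u'$.
\end{proof}

In particular, $v$ is the least integer function with $\Delta v\le3$ on $E$ and $v\ge0$ outside $E$. It is therefore the odometer of \cite{Mel}, up to the immaterial constant added there.

\section{Main results}

\begin{definition}
A site $z\in E$ is \emph{$r$-good} if $v$ coincides with a translate of $o$ on $B_r(z)\cap E$. Let $G_r=\{z\in E:B_r(z)\subset\tilde E\}$, and let $f$ be the fraction of sites of $G_r$ that are not $r$-good, with $f=0$ if $G_r$ is empty.
\end{definition}

\begin{theorem}\label{main}
Let $A\in\Gamma^+$ with $\det A>0$. For every center $c$, every $k>0$ and every $r\ge3|V|^3$,
\[
f\le600\sqrt{r|V|^3}\;k^{-1/4}\le600\,r\,k^{-1/4}.
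\]
\end{theorem}

This contains \cite[Theorem 4.3]{Mel}. That theorem takes $c=0$ and $r=r(k)\ge3|V|^3$ with $rk^{-1/4}\to0$, and asserts that $\limsup_{k\to\infty}fk^{1/4}/r\le Cg(A)$, where $C$ is universal and, after combining terms,
\[
g(A)=(\sqrt{\lambda_1}+\sqrt{\lambda_2})\cdot
\begin{cases}
\sqrt{(\lambda_1+\lambda_2)\bigl(2+\frac1{\lambda_1\lambda_2}\bigr)}&\lambda_1<1/\sqrt2,\\[4pt]
\frac1{\sqrt{\lambda_2}}+\sqrt{2\lambda_2}&\lambda_1\ge1/\sqrt2.
\end{cases}
\]
Since $\Tr A>2$, we have $\lambda_2>1$ and so $g(A)>1$. Thus $C=600$ works. Theorem~\ref{main} also covers the extension to uncentered ellipses in \cite[Section 4]{Mel}.

We need three short lemmas. Write $o(x)=q(x)+b'\cdot x+\rho(x)+\text{const}$. Subtracting an integer linear function from $o$ does not change its family of translates, so we assume that $|b'|\le1$.

\begin{lemma}\label{close}
If $\sqrt k\ge|V|^3$, then $\osc_E(v-o)\le12|V|\sqrt k$.
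\end{lemma}

\begin{proof}
Since $v=0$ on $\partial E$, Lemma~\ref{max} gives $\osc_E(v-o)\le\osc_{\partial E}o$. On $\partial E$ we have $\sqrt k\le\sqrt q\le\sqrt k+\sqrt{3/2}$, so $q$ oscillates there by at most $4\sqrt k$. The term $b'\cdot x$ oscillates by at most the Euclidean diameter of $\partial E$, which by Lemma~\ref{sizes} is at most $2\sqrt{2k/\lambda_1}+2\le7|V|\sqrt k$. Finally, $\osc\rho\le\sqrt k$.
\end{proof}

The second lemma says that translates realize every slope to within $2/3$.

\begin{lemma}\label{slopes}
For every $\xi\in\R^2$ there are $s\in\frac13L$ with $\|s-\xi\|\le\frac23$ and a translate $\phi$ of $o$ such that
\[
\phi(x)-o(x)=\langle s,x\rangle+\sigma(x),
\]
where $\sigma$ is $L$-periodic and $\osc\sigma\le2|V|^3$.
\end{lemma}

\begin{proof}
For $\phi(x)=o(x+\alpha)+\beta\cdot x$ we have
\[
\phi(x)-o(x)=(A\alpha+\beta)\cdot x+\rho(x+\alpha)-\rho(x)+\text{const}.
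\]
By its definition, $L$ is the dual of the lattice $A\Z^2+\Z^2$. Hence every linear form that is integer-valued on $L$ equals $(A\alpha+\beta)\cdot x$ for some $\alpha,\beta\in\Z^2$. These forms are the functions $\langle s,x\rangle$ with $s$ in the lattice generated by $\frac23(V_1-V_3)$ and $\frac23(V_2-V_3)$, the basis dual to $V_1,V_2$. In the norm $\|\cdot\|$, this lattice divides the plane into equilateral triangles of side $2/\sqrt3$. Their circumradius is $2/3$, so one of the vertices lies within $2/3$ of $\xi$.
\end{proof}

Given a translate $\phi$, a site $z$ and a real number $t\ge0$, let $H_t$ be the union of the tiles of $\phi$ that meet the disk $\{x\in\R^2:\|x-z\|\le t\}$. Put
\[
\mu(t)=\min_{H_t\cap\Z^2}(v-\phi).
\]
The function $\mu$ is nonincreasing and integer-valued. The third lemma says that it decreases at rate at least $1$ unless $v$ matches the pattern.

\begin{lemma}\label{plateau}
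If $H_{t+1}\subset\tilde E$ and $\mu(t+1)=\mu(t)$, then $v-\phi$ is constant on $H_t\cap\Z^2$.
\end{lemma}

\begin{proof}
Let $w=v-\phi$, and let $W$ be the set of sites on the boundary curves of the tiles in $H_t$. Since the disk is connected, any two of these tiles are linked by a chain of intersecting tiles in $H_t$. Each boundary curve is a lattice cycle, and the curves of intersecting tiles share a site. So $W$ is connected in $\Z^2$.

By Lemma~\ref{max}, applied to the interior sites of a tile (if it has any), $w$ attains its extremes over each tile of $H_t$ on $W$. In particular, $w(x)=\mu(t)$ for some $x\in W$. The neighbors of any such $x$ lie in $H_{t+1}$, by Proposition~\ref{structure}(3) and $\|V_i\|=1$. Thus $w\ge\mu(t+1)=w(x)$ at all four of them. But $\Delta w(x)=\Delta v(x)-3\le0$ by Proposition~\ref{structure}(4), so $w=\mu(t)$ at all four. By connectedness $w=\mu(t)$ on $W$, and therefore on every tile of $H_t$.
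\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=\sqrt{r|V|^3}\,k^{1/4}$. We must show that $f\le600d/\sqrt k$, so we may assume $600d<\sqrt k$. Then $3|V|^3\le r\le\sqrt k$, and hence $1\le r|V|\le d$. Note that $r$ exceeds both $\diam T$ and the bound on $\osc\sigma$ in Lemma~\ref{slopes}. Fix a multiple $M$ of $3$ with $120r\le M\le121r$. We will map the set
\[
D=\{y\in\Z^2:\sqrt{q(y)}<\sqrt k-290d\}
\]
injectively into the set of $r$-good sites of $G_r$.

\medskip\noindent\textbf{The map.}
Given $y\in D$, let $x_0$ minimize
\[
F(x)=v(x)-o(x)+\frac{\|x-y\|^2}{2M}
\]
over $E$. Take $s$, $\phi$ and $\sigma$ from Lemma~\ref{slopes} with $\xi=(y-x_0)/M$, and send $y$ to
\[
z=y-Ms.
\]
This is a site because $Ms\in L$. The distance $a=\|x_0-z\|=M\|s-\xi\|$ is at most $\frac23M$. Define $H_t$ and $\mu$ using this $\phi$ and $z$.

\medskip\noindent\textbf{The site $z$ is good.}
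We first check that $H_{a+19r}\subset\tilde E$. From $F(x_0)\le F(y)$ and Lemma~\ref{close} we get $\|x_0-y\|^2\le24M|V|\sqrt k$, so $|x_0-y|\le54d$. A point $x\in H_{a+19r}$ satisfies $\|x-z\|\le a+20r$, so $|x-x_0|\le|V|(2a+20r)\le182d$. Thus $|x-y|\le236d$. Since $236\sqrt{3/2}<290$, inequality \eqref{lip} gives $x\in\tilde E$.

Now put $w=v-\phi$. Completing the square moves the center of the paraboloid to $z$:
\[
F(x)=w(x)+\sigma(x)+\frac{\|x-z\|^2}{2M}+\text{const}.
\]
For a site $x\in H_{a+19r}$, the inequality $F(x_0)\le F(x)$ therefore gives
\[
w(x_0)-w(x)\le r+\frac{(a+20r)^2-a^2}{2M}
=r+20r\Bigl(\frac aM+\frac{10r}M\Bigr)
\le r+20r\Bigl(\frac23+\frac1{12}\Bigr)=16r.
\]
Since $x_0\in H_{a+2r}$, it follows that $\mu$ drops by at most $16r$ over the interval $[a+2r,a+19r]$. This interval contains $\lfloor17r\rfloor>16r$ consecutive unit steps, so on one of them $\mu(t+1)=\mu(t)$. By Lemma~\ref{plateau}, $w$ is constant on the sites of $H_t$. As $t\ge2r$, we have $B_r(z)\subset H_t\subset\tilde E$. Hence $z$ lies in $G_r$ and is $r$-good.

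\medskip\noindent\textbf{The map is injective.}
The sites $z$, $z+V_1$ and $z+V_2$ lie in $H_t$, where $w$ is constant, and $\sigma$ takes the same value at all three. Therefore
\[
\langle s,V_i\rangle=(v-o)(z+V_i)-(v-o)(z),\qquad i=1,2.
\]
The right side depends only on $z$. So $z$ determines $s$, and with it $y=z+Ms$.

\medskip\noindent\textbf{Counting.}
Let $\omega$ be the area of $\{q<1\}$. By \eqref{lip}, on the unit square centered at a site, $\sqrt q$ differs from its central value by less than $1$. So for $\tau\ge1$, the number of sites with $\sqrt q<\tau$ lies between $\omega(\tau-1)^2$ and $\omega(\tau+1)^2$. We conclude that
\[
1-f\ge\frac{|D|}{|E|}\ge\Bigl(\frac{\sqrt k-290d-1}{\sqrt k+1}\Bigr)^2\ge1-\frac{2(290d+2)}{\sqrt k}\ge1-\frac{600d}{\sqrt k}.\qedhere
\]
\end{proof}

\section{Open Questions}

The interior defects in the pictures of \cite{Mel} look one-dimensional, which suggests that the true order of $f$ is close to $r/\sqrt k$. Pegden and Smart pose the corresponding problem for the square \cite[Open Problem 2]{PS}. For fixed $r$, our count gives up as many sites as there are in a boundary layer of width of order $k^{1/4}$. This width comes from the oscillation of order $\sqrt k$ in Lemma~\ref{close}. Can a finer study of $v$ near the boundary reduce the loss?

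The questions of \cite{Mel} about matrices outside $\Gamma^+$, including the case of the disk, are not addressed by our argument, since Lemma~\ref{plateau} needs a connected web of sites with three grains. For large squares of even side, Kaiser \cite{Kaiser} has recently shown by other methods that the identity equals $2$ on a macroscopic central square.

\end{document}
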